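# Socles and relations of indecomposable representations with fixed top

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field. If $\Lambda$ is tame, almost all indecomposable modules $M$ of any given dimension are isomorphic to their Auslander–Reiten translates $\tau M$. If $\Lambda$ is wild, this fails. We prove that the socles of $M$ and $\tau M$ are nonetheless equidistributed over every algebra, even after the top of $M$ has been fixed. Namely, given nonzero semisimple modules $T$ and $S$, compare the non-simple indecomposables with top $T$ and socle $S$ to the indecomposables $M$ with top $T$ such that $\tau M$ has socle $S$. The two classes depend on the same number of parameters and have the same number of maximal families. Over finite fields they have the same cardinality. For coprime data in characteristic zero, their maximal families are canonically matched, and matched families are stably birational. A relative form of the identity extends Kac's reflection invariance from quivers to algebras with arbitrary relations.

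## 1. Introduction and preliminaries

Let $\Lambda$ be a basic finite dimensional algebra over an algebraically closed field $K$, with radical $J$, and let $P$ be a projective cover of a semisimple module $T\neq0$. The modules with top $T$ correspond to the $\operatorname{Aut}_\Lambda(P)$-orbits in the projective variety $\mathfrak{Grass}^T$ of submodules of $JP$. Derksen, Huisgen-Zimmermann and Weyman [6] classified the closed orbits by a fine moduli space, and showed that the corresponding modules are direct sums of local ones. Unless $T$ is simple, their classification therefore contains no indecomposable module. This article concerns the indecomposable modules with top $T$.

For path algebras, Kac [9, 10] showed that the families of indecomposables obey exact symmetries, even where they cannot be listed. For tame algebras, Crawley-Boevey [3, Theorem D] found a constraint of a different kind: in each dimension, all but finitely many indecomposables satisfy $\tau M\cong M$. Chen, Chen, Wen and Xia [2] recently proved that no wild algebra has this property. We establish a symmetry which is related to both results and holds for all algebras.

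For $M=P/C$, we call $\operatorname{rel}M=C/JC$ the *module of relations* of $M$. It is isomorphic to $\operatorname{soc}\tau M$. We compare it with $\operatorname{soc}JM$, which is the socle of $M$ whenever $M$ is indecomposable and not simple. Given a semisimple module $S$, consider the following classes of indecomposable modules with top $T$, of unrestricted dimension:
$$\operatorname{Soc}(T,S)=\{M\mid \operatorname{soc}JM\cong S\},\qquad \operatorname{Rel}(T,S)=\{M\mid \operatorname{rel}M\cong S\}.$$
We write $\mathcal X\approx\mathcal Y$ if two classes depend on the same number of parameters and have the same number of maximal families. These terms are defined at the end of the section. For finite classes, $\approx$ means equal cardinality.

**Theorem A. Socles versus relations.** *For every $\Lambda$, $T$ and $S$,*
$$\operatorname{Soc}(T,S)\approx\operatorname{Rel}(T,S).$$
*Suppose, moreover, that $\operatorname{char}K=0$ and that the multiplicities of the simples in $T$ and in $S$, taken together, have greatest common divisor $1$. Then there is a canonical bijection between the maximal families of the two classes, and corresponding families are stably birational.*

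Thus the isomorphism $\operatorname{soc}M\cong\operatorname{soc}\tau M$, which holds for almost all indecomposables of a given dimension in the tame case, holds in distribution over any algebra. Corresponding modules usually have different dimensions, so the symmetry is not visible in a single variety $\mathfrak{Grass}^T_{\mathbf d}$.

The change in dimension can be controlled if one treats a single simple module $S_i$. Let $s_i(M)$ and $r_i(M)$ be the multiplicities of $S_i$ in $\operatorname{soc}JM$ and $\operatorname{rel}M$, and set $\epsilon_i=\underline{\dim}\,S_i$. Denote by $\operatorname{Ind}_i(T,\mathbf d;s,r)$ the class of indecomposables $M$ with top $T$, dimension vector $\mathbf d$, $s_i(M)=s$ and $r_i(M)=r$.

**Theorem B. Reflections.** *If $\operatorname{Ext}^1_\Lambda(S_i,S_i)=0$, then*
$$\operatorname{Ind}_i(T,\mathbf d;s,r)\approx\operatorname{Ind}_i(T,\mathbf d+(r-s)\epsilon_i;r,s).$$

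No condition is placed on the relations of $\Lambda$, and $i$ need not be a sink or a source. For path algebras, the counting form of Theorem B and its dual combine to give Kac's invariance under simple reflections (Example 5.1). In characteristic zero, and under an indivisibility hypothesis, each module in the first class is linked to one in the second by Grassmannians consisting entirely of indecomposable modules (Theorem 4.3). This forces either infinite families or chains of top-stable degenerations among indecomposables (Corollary 4.4).

The tools are classical, and we list their sources.

- Comparing the orbits of a finite group on a vector space and on its dual, and then lifting the count to $K$, is Kac's method for changing the orientation of a quiver [9, 10, 11]. We apply it to Nakayama duality.
- The resulting statement on submodules, Proposition 2.4, refines Dilworth's covering theorem [7] in the case of submodule lattices.
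- The correspondence in Theorem A is a twisted form of Pyasetskii's pairing of orbits [14]. The twist is the trace test for indecomposability used for deformed preprojective algebras in [4, 5].
- The Grassmannians in Theorem 4.3 are analogues of those occurring in Nakajima's quiver varieties [13].

We have not found Theorems A and B in the literature. They compare classification problems without solving them, and they do not answer Questions 4.6(2),(3) of [6]. Further points that we could not settle are recorded in Questions 4.5.

Section 2 subdivides $\mathfrak{Grass}^T$ into intervals and counts orbits within an interval. Section 3 proves the numerical statements, as special cases of Theorem 3.3. Section 4 contains the geometric results, and Section 5 gives examples. The correspondence behind Theorem A is constructed in Section 6.

*Notation, conventions, and supporting facts:*

Modules are finite dimensional left modules, and isomorphic semisimple modules are identified. We fix primitive orthogonal idempotents $e_1,\dots,e_n$ with sum $1$, and corresponding simples $S_1,\dots,S_n$. The module-theoretic notation will also be used for algebras over other fields $k$, always assuming $\Lambda/J\cong k^n$.

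**Orbits.** For $C,C'\subseteq JP$, we have $P/C\cong P/C'$ if and only if $C$ and $C'$ lie in the same $\operatorname{Aut}_\Lambda(P)$-orbit. Over $K$, the orbit closure of $C$ parametrizes the top-stable degenerations of $P/C$; see [6, Section 1]. Put
$$E(C)=\{\varphi\in\operatorname{End}_\Lambda(P)\mid \varphi(C)\subseteq C\}.$$
The stabilizer of $C$ is the unit group of $E(C)$. So the orbit of $C$ has dimension $\dim\operatorname{End}_\Lambda(P)-\dim E(C)$. The natural map $E(C)\to\operatorname{End}_\Lambda(P/C)$ is surjective, with nilpotent kernel $\operatorname{Hom}_\Lambda(P,C)$. Hence $P/C$ is indecomposable if and only if $E(C)$ is local.

**Parameters and families.** We identify a class $\mathcal X$ of modules with top $T$ with the corresponding subset of $\mathfrak{Grass}^T$. All such subsets in this article are constructible. Let $\mathcal X_u$ be the union of the $u$-dimensional orbits in $\mathcal X$. The *number of parameters* is
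$$\operatorname{par}\mathcal X=\max_u(\dim\mathcal X_u-u).$$
A *maximal family* is an irreducible component $\mathcal F$ of the closure of some $\mathcal X_u$ such that $\dim\mathcal F-u=\operatorname{par}\mathcal X$. The number of maximal families is denoted by $\operatorname{fam}\mathcal X$. Two irreducible varieties are *stably birational* if they become birational after multiplication by suitable affine spaces.

**Nakayama duality** (see [1]). Let $Q$ be a projective cover of $S$, let $\nu$ be the Nakayama functor, and put $I=\nu Q$. Then $I$ is an injective envelope of $S$, and $\nu$ identifies $\operatorname{End}_\Lambda(Q)$ with $\operatorname{End}_\Lambda(I)$. For every module $N$, there is a perfect pairing $\langle y,f\rangle$ between $\operatorname{Hom}_\Lambda(N,I)$ and $\operatorname{Hom}_\Lambda(Q,N)$ such that
$$\langle y,\varphi f\psi\rangle=\langle\nu(\psi)\,y\,\varphi,f\rangle\qquad\text{for }\varphi\in\operatorname{End}_\Lambda(N),\ \psi\in\operatorname{End}_\Lambda(Q).\tag{1}$$

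## 2. Intervals of submodules

In this section the base field $k$ is arbitrary. We fix a subset $\Sigma\subseteq\{1,\dots,n\}$ and put $e=\sum_{j\notin\Sigma}e_j$. The *$\Sigma$-part* of a semisimple module is the sum of its simple submodules of types $S_i$ with $i\in\Sigma$.

**Definition 2.1.** For a submodule $C\subseteq JP$, set
$$C^-=\Lambda eC,\qquad C^+=\{x\in JP\mid e\Lambda x\subseteq eC\}.$$
The set of submodules between $C^-$ and $C^+$ is the *$\Sigma$-interval* of $C$. The pair $(\underline{\dim}\,P/C^+,\ \underline{\dim}\,P/C^-)$ is the *$\Sigma$-range* of the module $P/C$.

The $\Sigma$-range is an isomorphism invariant, because the construction commutes with automorphisms of $P$. It is additive on direct sums and unchanged by extension of the base field.

**Observation 2.2.** *Let $M=P/C$ with $C\subseteq JP$.*

(a) *The $\Sigma$-interval of $C$ consists of the submodules $C'\subseteq JP$ with $eC'=eC$. In particular, the $\Sigma$-intervals partition the set of submodules of $JP$.*

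(b) *$E(C)\subseteq E(C^-)=E(C^+)$.*

(c) *The $\Sigma$-part of $\operatorname{rel}M$ is $\operatorname{top}(C/C^-)$. The $\Sigma$-part of $\operatorname{soc}JM$ is $\operatorname{soc}(C^+/C)$.*

*Proof.* The submodules $C^\pm$ depend only on $eC$. They satisfy $C^-\subseteq C\subseteq C^+$ and $eC^-=eC=eC^+$. This gives (a).

An endomorphism of $P$ which preserves some member of the interval preserves $eC$. One which preserves $eC$ preserves both $C^-$ and $C^+$. This gives (b).

For (c), note that $e$ annihilates $C^+/C^-$, so all composition factors of this module have types in $\Sigma$. Let $i\in\Sigma$. Every map $C\to S_i$ vanishes on $eC$, and hence on $C^-$. Every copy of $S_i$ in $JM=JP/C$ is annihilated by $e$, and hence lies in $C^+/C$. ∎

Two choices of $\Sigma$ are of particular interest.

**Remarks 2.3.** **A.** If $\Sigma=\{1,\dots,n\}$, then $C^-=0$ and $C^+=JP$. There is only one interval, and the $\Sigma$-range is determined by $T$.

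**B.** Suppose $\Sigma=\{i\}$ and $\operatorname{Ext}^1_\Lambda(S_i,S_i)=0$. Then $C^+/C^-$ is a direct sum of copies of $S_i$, and all of its subspaces are submodules. By Observation 2.2(c), the $\Sigma$-range of a module $M$ with dimension vector $\mathbf d$ is
$$\bigl(\mathbf d-s_i(M)\epsilon_i,\ \mathbf d+r_i(M)\epsilon_i\bigr).$$

The next proposition compares the two invariants of Observation 2.2(c) within one interval.

**Proposition 2.4.** *Let $k$ be finite, let $H$ be a finite group acting on a module $N$ by $\Lambda$-automorphisms, and let $S$ be semisimple. Then $H$ has the same number of orbits on the following two sets of submodules:*
$$\{U\subseteq N\mid\operatorname{top}U\cong S\}\qquad\text{and}\qquad\{U\subseteq N\mid\operatorname{soc}(N/U)\cong S\}.$$

*Proof.* Denote the two numbers by $\alpha(S)$ and $\beta(S)$, and let $Q$ and $I$ be as in (1).

A submodule $U$ is the image of a map $Q\to N$ precisely when $\operatorname{top}U$ is a direct summand of $S$. Any epimorphism $Q\to U$ is the direct sum of a projective cover of $U$ and a map $Q'\to0$, where $Q'$ is determined up to isomorphism by the Krull–Schmidt theorem. So two maps $Q\to N$ have the same image if and only if they differ by an automorphism of $Q$. Consequently, the group $G=H\times\operatorname{Aut}_\Lambda(Q)$ has $\sum_{S'}\alpha(S')$ orbits on $\operatorname{Hom}_\Lambda(Q,N)$. Here $S'$ runs through the isomorphism types of direct summands of $S$.

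Dually, maps $N\to I$ are classified up to automorphisms of $I$ by their kernels. Hence $G$ has $\sum_{S'}\beta(S')$ orbits on $\operatorname{Hom}_\Lambda(N,I)$.

By (1), these two representations of $G$ are dual to each other. A linear automorphism and its inverse transpose have fixed spaces of the same dimension. Thus each element of $G$ has equally many fixed points on the two spaces. Burnside's orbit formula gives $\sum_{S'}\alpha(S')=\sum_{S'}\beta(S')$. Induction on the length of $S$ completes the proof. ∎

## 3. The number of indecomposable representations

Fix $\Sigma$, a top $T\neq 0$, a pair $\mathbf w$ of dimension vectors, and a semisimple module $S$ which equals its $\Sigma$-part. Among the absolutely indecomposable modules $M$ with top $T$ and $\Sigma$-range $\mathbf w$, we single out two classes:

- $\operatorname{Soc}_\Sigma(T,\mathbf w,S)$ consists of those for which the $\Sigma$-part of $\operatorname{soc}JM$ is $S$.
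- $\operatorname{Rel}_\Sigma(T,\mathbf w,S)$ consists of those for which the $\Sigma$-part of $\operatorname{rel}M$ is $S$.

**Theorem 3.1.** *If the base field is finite, then $\operatorname{Soc}_\Sigma(T,\mathbf w,S)$ and $\operatorname{Rel}_\Sigma(T,\mathbf w,S)$ contain the same number of isomorphism classes.*

*Proof.* Let $k=\mathbb F_q$. To an arbitrary module $M$ we attach two vectors of nonnegative integers, $\sigma(M)$ and $\rho(M)$. Both begin with the dimension vector of the top of $M$ and the $\Sigma$-range of $M$. The first ends with $(s_i(M))_{i\in\Sigma}$, the second with $(r_i(M))_{i\in\Sigma}$. Both are additive, are unchanged by field extension, and vanish only for $M=0$. Each of their values is taken on only finitely many isomorphism classes.

*Step 1: all modules.* Fix $T$ and $\mathbf w$. Choose representatives for the $\operatorname{Aut}_\Lambda(P)$-orbits of the $\Sigma$-intervals with range $\mathbf w$. Let $D^-\subseteq D^+$ be the endpoints of one of them, and let $H$ be its stabilizer. By Observation 2.2(a), the $\operatorname{Aut}_\Lambda(P)$-orbits of submodules which meet this interval correspond bijectively to the $H$-orbits of submodules $U$ of $N=D^+/D^-$. By Observation 2.2(c), the $\Sigma$-parts of $\operatorname{rel}M$ and $\operatorname{soc}JM$ are then $\operatorname{top}U$ and $\operatorname{soc}(N/U)$.

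Apply Proposition 2.4 and sum over the representatives. We obtain the following identity of formal power series, in which $M$ runs through all isomorphism classes:
$$\sum_M x^{\sigma(M)}=\sum_M x^{\rho(M)}.$$

*Step 2: indecomposable modules.* Let $n^\sigma_v(q)$ be the number of indecomposables with $\sigma(M)=v$, and define $n^\rho_v(q)$ likewise. By the Krull–Schmidt theorem, the identity reads
$$\prod_{v\neq0}(1-x^v)^{-n^\sigma_v(q)}=\prod_{v\neq0}(1-x^v)^{-n^\rho_v(q)}.$$
Comparing coefficients, by induction on the sum of the entries of $v$, gives $n^\sigma_v(q)=n^\rho_v(q)$. The same holds over every finite extension of $k$.

*Step 3: absolutely indecomposable modules.* Let $a^\sigma_v(q)$ and $a^\rho_v(q)$ be the corresponding numbers of absolutely indecomposable modules. We use Galois descent over finite fields, as in [10, 11]. On extension of scalars to $\bar k$, an indecomposable module becomes the multiplicity-free direct sum of one Frobenius orbit of indecomposables. Each such orbit arises exactly once. Moreover, an indecomposable over $\bar k$ whose class is fixed by the $l$-th power of Frobenius has a unique form over $\mathbb F_{q^l}$. Counting orbits according to their length $m$ gives
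$$n^\sigma_v(q)=\sum_{m\mid v}\frac1m\sum_{l\mid m}\mu(m/l)\,a^\sigma_{v/m}(q^l),$$
where $\mu$ is the Möbius function. The same formula holds for $\rho$. The term with $m=1$ is $a_v(q)$, and all other terms involve smaller vectors. Induction on $v$, simultaneously for all finite extensions of $k$, yields $a^\sigma_v(q)=a^\rho_v(q)$. ∎

We return to the algebraically closed field $K$. Present $\Lambda$ by quiver and relations, and choose a basis consisting of paths. Let $R\subseteq K$ be a finitely generated subring containing the structure constants. The $R$-span of the basis is an algebra $\Lambda_R$, and the span of the nontrivial basis paths is a nilpotent ideal with quotient $R^n$. Each homomorphism $R\to\mathbb F_q$ thus gives an algebra to which Theorem 3.1 applies. We call it a *reduction* of $\Lambda$.

A class of absolutely indecomposable modules will be called *numerical* if it is defined by prescribing the top, together with some of the following data: the dimension vector, the $\Sigma$-range, and multiplicities of simples in $\operatorname{soc}M$, $\operatorname{soc}JM$ or $\operatorname{rel}M$. The same conditions define a class over each reduction.

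**Lemma 3.2.** *Let $\mathcal X$ and $\mathcal Y$ be numerical classes. If, for some choice of $R$, they have the same cardinality over every reduction, then $\mathcal X\approx\mathcal Y$ over $K$.*

*Proof.* Consider the $R$-scheme of submodules of $JP$. The invariants in the definition of $\mathcal X$, as well as $\dim E(C)$, are determined by ranks of maps between vector bundles on this scheme. The points giving modules that are not absolutely indecomposable form the image of the scheme of pairs $(C,\varphi)$, where $\varphi\in E(C)$ is an idempotent other than $0$ and $1$. By Chevalley's theorem, each $\mathcal X_u$ is therefore the fiber over $K$ of a constructible set over $R$.

After inverting one nonzero element of $R$, we may assume that the dimension of the geometric fibers of each of these finitely many sets is constant on $\operatorname{Spec}R$. We may assume the same for the number of irreducible components of top dimension [8, §§9.5, 9.7]. We arrange this for $\mathcal Y$ as well, and choose a closed point of $\operatorname{Spec}R$. Its residue field is finite.

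Let $\mathbb F_q$ be a finite extension of this residue field. Write $G=\operatorname{Aut}(P)$ and $g=\dim G$. For $C\in\mathcal X_u(\mathbb F_q)$, the algebra $E(C)$ is local of dimension $g-u$, with residue field $\mathbb F_q$. So the stabilizer of $C$ has order $q^{g-u}(1-q^{-1})$. The number of isomorphism classes in $\mathcal X$ over $\mathbb F_q$ is therefore
$$\sum_u|\mathcal X_u(\mathbb F_q)|\cdot\frac{q^{g-u}(1-q^{-1})}{|G(\mathbb F_q)|}.$$
Let $\mathbb F_q$ run through the extensions of a finite field over which all the components in question are defined. We have $|G(\mathbb F_q)|=(1+o(1))q^g$. By the Lang–Weil estimate [12], a geometrically irreducible variety of dimension $d$ has $(1+o(1))q^d$ points. For nonempty $\mathcal X$, the displayed sum thus equals
$$(\operatorname{fam}\mathcal X+o(1))\,q^{\operatorname{par}\mathcal X},$$
and for empty $\mathcal X$ it is zero. The same holds for $\mathcal Y$, and the claim follows. ∎

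Theorem 3.1 and Lemma 3.2 together give the main result of this section.

**Theorem 3.3.** *Over $K$, we have $\operatorname{Soc}_\Sigma(T,\mathbf w,S)\approx\operatorname{Rel}_\Sigma(T,\mathbf w,S)$ for all $\Sigma$, $T$, $\mathbf w$ and $S$.* ∎

For $\Sigma=\{1,\dots,n\}$, this is the first assertion of Theorem A, by Remark 2.3.A.

To obtain Theorem B, take $\Sigma=\{i\}$, $S=S_i^s$ and $\mathbf w=(\mathbf d-s\epsilon_i,\ \mathbf d+r\epsilon_i)$. By Remark 2.3.B, the class on the left is $\operatorname{Ind}_i(T,\mathbf d;s,r)$. The class on the right consists of the indecomposables with top $T$, $r_i(M)=s$, $s_i(M)=r$ and dimension vector $\mathbf d-s\epsilon_i+r\epsilon_i$. This proves Theorem B.

**Corollary 3.4.** *Fix a top $T$.*

(a) *As $M$ runs through the indecomposables with top $T$, the modules $\operatorname{soc}JM$ and $\operatorname{soc}\tau M$ run through the same set of isomorphism types.*

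(b) *Suppose the quiver of $\Lambda$ has no loops. Let $p\ge1$, and let $\mathbf d$ be minimal such that the indecomposables with top $T$ and dimension vector $\mathbf d$ depend on at least $p$ parameters. Then all of these, outside a class depending on fewer than $p$ parameters, have $\operatorname{soc}JM$ as a direct summand of $\operatorname{soc}\tau M$.*

*Proof.* Part (a) follows from Theorem A. In (b), the exceptions form a finite union of classes $\operatorname{Ind}_i(T,\mathbf d;s,r)$ with $s>r$. By Theorem B, each of these has as many parameters as a class with smaller dimension vector. ∎

Part (b) is the counterpart, for algebras with relations, of Kac's reduction to the fundamental region. For self-injective algebras, Theorem A turns into a symmetry between tops and socles.

**Corollary 3.5.** *Let $\Lambda$ be self-injective, and let $T$ and $S$ be nonzero. Write $\mathcal I(T,S)$ for the class of indecomposables with top $T$ and socle $S$. Then $\mathcal I(T,S)\approx\mathcal I(S,\operatorname{soc}P)$. In particular, if $\Lambda$ is weakly symmetric, then $\mathcal I(T,S)\approx\mathcal I(S,T)$.*

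*Proof.* Enlarge $R$ so that the isomorphisms between indecomposable projectives and injectives, and their inverses, are defined over $R$. Then all reductions are self-injective with the same Nakayama permutation. We count over a reduction.

The class $\operatorname{Soc}(T,S)$ consists of the non-simple members of $\mathcal I(T,S)$. The syzygy operator $P/C\mapsto C$ is a bijection from $\operatorname{Rel}(T,S)$ to the non-projective members of $\mathcal I(S,\operatorname{soc}P)$. If $T\cong S$ is simple, exactly one module has been omitted from each of the two classes $\mathcal I$. Otherwise, none has. Now apply Theorem 3.1 and Lemma 3.2. ∎

Note that $\Lambda$ is not assumed to be isomorphic to its opposite algebra.

## 4. Correspondences and projective families

In this section, $\operatorname{char}K=0$. The counting argument of Section 3 does not say which modules correspond to each other. To supply this information, we replace it by linear algebra.

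Let $E$ be a finite dimensional $K$-algebra with $E/\operatorname{rad}E=\prod_l\operatorname{Mat}_{m_l}(K)$, and let $\operatorname{tr}_l:E\to K$ be the trace on the $l$-th factor. Put $m=(m_l)$. We call $\lambda=\sum_lc_l\operatorname{tr}_l$ a *generic trace* if

- $\sum_lc_lm_l=0$, and
- $\sum_lc_lm'_l\neq0$ for every integer vector $m'\neq0,m$ with $0\le m'_l\le m_l$.

If $\gcd(m_l)=1$, no such $m'$ is proportional to $m$. In that case the generic traces form a nonempty open subset of a vector space.

**Lemma 4.1.** *Let $\lambda$ be a generic trace on $E$. A unital subalgebra $E'\subseteq E$ is local if and only if $\lambda(E')=0$.*

*Proof.* If $E'$ is local, each of its elements is the sum of a scalar and a nilpotent element, and $\lambda$ vanishes on both. Otherwise, $E'$ contains an idempotent $\varphi\ne0,1$. Its image in $E/\operatorname{rad}E$ is again different from $0$ and $1$. So the ranks of its components form a vector $m'$ as above, and $\lambda(\varphi)\ne0$. ∎

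The following theorem contains the second assertion of Theorem A.

**Theorem 4.2.** *Suppose the multiplicities of the simples in $T$ and in $S$, taken together, have greatest common divisor $1$. Then there is a canonically defined variety $\mathcal Z$ with surjective maps*
$$\operatorname{Rel}(T,S)\xleftarrow{\ \pi\ }\mathcal Z\xrightarrow{\ \pi'\ }\operatorname{Soc}(T,S)$$
*onto these subsets of $\mathfrak{Grass}^T$. Each of the two maps induces a bijection from the irreducible components of $\mathcal Z$ of maximal dimension to the maximal families of its target. Each such component is birational to the product of the corresponding family with an affine space.*

The proof is given in Section 6. If the two classes are finite, the theorem provides a canonical bijection between their isomorphism classes.

For reflections, a similar argument gives information on individual modules.

**Theorem 4.3.** *Suppose $\operatorname{Ext}^1_\Lambda(S_i,S_i)=0$. Let $M=P/C$ belong to $\operatorname{Ind}_i(T,\mathbf d;s,r)$, and put $m=|r-s|$. Assume that the quotient of $M$ by the $\{i\}$-part of $\operatorname{soc}JM$ is not of the form $X^h$ with $h\geq2$. Then there are submodules $C_0\subseteq C_1\subseteq JP$ with $C_1/C_0\cong S_i^m$ which have the following properties.*

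(a) *One of $C_0$, $C_1$ equals $C$. The other defines a module in $\operatorname{Ind}_i(T,\mathbf d+(r-s)\epsilon_i;r,s)$.*

(b) *For every subspace $C'$ with $C_0\subseteq C'\subseteq C_1$, the module $P/C'$ is indecomposable.*

*In particular, for $0\le j\le m$, the variety $\mathfrak{Grass}^T$ contains a copy of $\operatorname{Gr}(j,m)$ consisting entirely of indecomposable modules.*

*Proof.* Take $\Sigma=\{i\}$, and set $N=C^+/C^-$ and $U=C/C^-$. By Remark 2.3.B, $U$ has dimension $r$ and codimension $s$ in $N$. By Observation 2.2(b), the algebra $E=E(C^+)$ acts on $N$, and contains $E(C')$ for every $C'$ in the interval. The sizes of the matrix factors of $E/\operatorname{rad}E$ are the multiplicities of the indecomposable summands of $P/C^+$. These are coprime by hypothesis, so $E$ has a generic trace $\lambda$.

The action on $N$ induces a linear map $E\to\operatorname{Hom}_K(U,N/U)$ with kernel $E(C)$. Since $M$ is indecomposable, Lemma 4.1 shows that $\lambda$ vanishes on this kernel. So $\lambda$ is induced by a linear form on $\operatorname{Hom}_K(U,N/U)$. In other words, there is a linear map $t:N\to N$ such that
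$$\operatorname{Im}t\subseteq U\subseteq\operatorname{Ker}t,\qquad\lambda(\varphi)=\operatorname{tr}_N(t\varphi)\quad\text{for all }\varphi\in E.$$

Let $U'=C'/C^-$ be any subspace with $\operatorname{Im}t\subseteq U'\subseteq\operatorname{Ker}t$. For $\varphi\in E(C')$, the operator $t\varphi$ annihilates $U'$ and has image in $U'$. Its trace is therefore zero. Thus $\lambda$ vanishes on $E(C')$, and $P/C'$ is indecomposable by Lemma 4.1.

The rank of $t$ is at most $\min(r,s)$, and hence $\dim\operatorname{Ker}t\geq\max(r,s)$. If $r\ge s$, choose an $s$-dimensional space between $\operatorname{Im}t$ and $U$. If $r\le s$, choose one between $U$ and $\operatorname{Ker}t$. Let $C_0\subseteq C_1$ be the preimages in $C^+$ of this space and of $U$, ordered by inclusion. Then (b) holds by the preceding paragraph, and (a) follows from Remark 2.3.B. ∎

The orbits classified in [6] are projective varieties. In contrast, the orbit of an indecomposable module is quasi-affine. The Grassmannians of Theorem 4.3 must therefore meet many orbits.

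**Corollary 4.6.**\* *Retain the hypotheses of Theorem 4.3, let $0\le j\le m$, and let $\mathbf d'=\mathbf d\pm j\epsilon_i$, the sign being that of $r-s$. Either there are infinitely many indecomposables with top $T$ and dimension vector $\mathbf d'$, or these indecomposables contain a chain of $j(m-j)$ successive proper top-stable degenerations.*

\* *Referred to as Corollary 4.4 elsewhere in this article.*

*Proof.* Let $O$ be the orbit of an indecomposable module. Its stabilizer in $\operatorname{Aut}_\Lambda(P)/K^*$ is unipotent, since it is the unit group of a local algebra modulo scalars. By Chevalley's theorem, this subgroup is the stabilizer of a line in some linear representation. Having no nontrivial characters, it is the stabilizer of a vector. Hence $O$ is quasi-affine.

Suppose there are only finitely many indecomposables with top $T$ and dimension vector $\mathbf d'$. Let $Y$ be an irreducible projective subvariety of positive dimension in $\mathfrak{Grass}^T_{\mathbf d'}$ which consists of indecomposables. Some orbit $O$ meets $Y$ in a dense open set. Being quasi-affine, $Y\cap O$ carries a nonconstant regular function. This function has a pole along a divisor of the normalization of $Y$. So $Y\setminus O$ has an irreducible component $Y'$ of dimension $\dim Y-1$, and $Y'\subseteq\overline O\setminus O$.

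Start with the Grassmannian of dimension $j(m-j)$ given by Theorem 4.3, and repeat this step until a point is reached. The orbits meeting the successive subvarieties densely form the required chain. ∎

**Questions 4.5.** We leave the following open.

(1) Does the stable birational equivalence in Theorem A hold without the hypotheses on divisibility and characteristic?

(2) If $\Lambda$ is tame, are the differences $|r_i(M)-s_i(M)|$ bounded on the class of all indecomposable modules? Corollary 4.4 does not decide this, since tameness does not bound the length of chains of degenerations among indecomposables.

## 5. Examples

Our first example recovers Kac's invariance under simple reflections, without changing the orientation of the quiver.

**Example 5.1.** Let $\Lambda$ be the path algebra of an acyclic quiver over a finite field, with Euler form $\langle-,-\rangle$. Suppose $\mathbf d$ is not a multiple of $\epsilon_i$. Let $A(\mathbf d;t,s)$ count the absolutely indecomposable modules $M$ of dimension vector $\mathbf d$ with $\dim\operatorname{Hom}(M,S_i)=t$ and $\dim\operatorname{Hom}(S_i,M)=s$.

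Put $a=-\langle\mathbf d,\epsilon_i\rangle$ and $b=-\langle\epsilon_i,\mathbf d\rangle$. Then $r_i(M)=\dim\operatorname{Ext}^1(M,S_i)=t+a$. Apply Theorem 3.1 with $\Sigma=\{i\}$, first to $\Lambda$ and then to its opposite algebra. Whenever the left side is nonzero, this gives
$$A(\mathbf d;t,s)=A(\mathbf d+(t+a-s)\epsilon_i;\ t,\ t+a)=A(\mathbf d+(a+b)\epsilon_i;\ s+b,\ t+a).$$
The vector $\mathbf d+(a+b)\epsilon_i$ is the simple reflection of $\mathbf d$ at $i$. Summing over $t$ and $s$, and using that the reflection is an involution, we find that the two dimension vectors carry equally many absolutely indecomposable modules.

The next example shows that the two classes in Theorem A can be distributed quite differently over the possible dimensions.

**Example 5.2.** Let $\Lambda=k[x,y]/(x,y)^3$ and $T=S=k$. The class $\operatorname{Rel}(T,S)$ consists of the quotients of $\Lambda$ by nonzero proper principal ideals. The class $\operatorname{Soc}(T,S)$ consists of the Gorenstein quotients other than $k$. Over $\mathbb F_q$, the numbers of isomorphism classes are as follows.

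| dimension | $2$ | $3$ | $4$ | $5$ | total |
|---|---|---|---|---|---|
| $\operatorname{Rel}(T,S)$ | $0$ | $q^2+q$ | $0$ | $q^2+q+1$ | $2q^2+2q+1$ |
| $\operatorname{Soc}(T,S)$ | $q+1$ | $q^2+q$ | $q^2$ | $0$ | $2q^2+2q+1$ |

The modules of dimension $2$ form a projective line. Those of dimension $3$ are uniserial, and form an $\mathbb A^1$-bundle over $\mathbb P^1$. Those of dimension $4$ correspond to the nondegenerate symmetric bilinear forms on $J/J^2$, up to scalars. Those of dimension $5$ correspond to the lines in $J^2$.

Over $K$, each class has two maximal families. Theorem 4.2 matches the uniserial family with itself. It matches the projective plane in dimension $5$ with the complement of a conic in dimension $4$.

**Example 5.3.** The hypothesis on $S_i$ in Theorem B is needed. Let $\Lambda=K[x]/(x^h)$ with $h\geq3$. The simple module has $(s_1,r_1)=(0,1)$. The only indecomposable with $(s_1,r_1)=(1,0)$ is $\Lambda$, whose dimension is not $2$. Theorem A still applies. For $T=S=K$, its bijection sends $\Lambda/(x^j)\in\operatorname{Rel}(T,S)$ to $\Lambda/(x^{j+1})\in\operatorname{Soc}(T,S)$.

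**Examples 5.4.** Both alternatives of Corollary 4.4 occur.

- Let $\Lambda$ be the path algebra of the quiver with sources $1,\dots,h$, a sink $0$, and one arrow from each source to the sink, where $h\geq 4$. Let $T=S_1\oplus\dots\oplus S_h$. Then $JP=K^h$, and $\operatorname{Aut}_\Lambda(P)$ acts as the diagonal torus. The hyperplane $C=\{\sum x_l=0\}$ defines an indecomposable with $s_0=1$ and $r_0=h-1$. Choose $c\in C$ with no vanishing nonempty proper subsum of its coordinates. The map $t$ in the proof of Theorem 4.3 is then $t(x)=(\sum x_l)\,c$. So every subspace between $Kc$ and $C$ defines an indecomposable module. For $h=4$, the planes between $Kc$ and $C$ yield infinitely many isomorphism classes.

- Let $\Lambda$ have a loop $\omega$ at the vertex $1$, an arrow $\alpha:1\to2$, and the relation $\omega^m=0$. For $m=2$ this is the algebra of [6, Example 2.3]. The module $\Lambda e_1$ has $s_2=m$ and $r_2=0$. Its quotients by simple submodules are parametrized by $\mathbb P^{m-1}$. They fall into the $m$ isomorphism classes $\Lambda e_1/K\alpha\omega^l$, $0\le l<m$, and these form a chain of $m-1$ proper top-stable degenerations.

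## 6. Proof of Theorem 4.2. Construction of the correspondence

We keep $\operatorname{char}K=0$. Let $Q$ be a projective cover of $S$, and put
$$I=\nu Q,\qquad V=\operatorname{Hom}_\Lambda(Q,JP),\qquad V'=\operatorname{Hom}_\Lambda(JP,I),\qquad E=\operatorname{End}_\Lambda(P)\times\operatorname{End}_\Lambda(Q).$$
The sizes of the matrix factors of $E/\operatorname{rad}E$ are the nonzero multiplicities of the simples in $T$ and in $S$. By hypothesis, the generic traces on $E$ thus form a nonempty open subset $\mathfrak L$ of a vector space.

Define $\mathcal Z$ to be the closed subvariety of $\mathfrak L\times V\times V'$ consisting of the triples $(\lambda,f,y)$ such that
$$\langle y,\varphi f-f\psi\rangle=\lambda(\varphi,\psi)\qquad\text{for all }(\varphi,\psi)\in E.\tag{2}$$
Here and below, endomorphisms of $P$ are restricted to $JP$ where appropriate. By (1), the left side of (2) also equals $\langle y\varphi-\nu(\psi)y,f\rangle$. We set
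$$\pi(\lambda,f,y)=\operatorname{Im}f,\qquad\pi'(\lambda,f,y)=\operatorname{Ker}y.$$
Both are submodules of $JP$. The two maps are morphisms on the loci where $f$, respectively $y$, has constant rank.

### Part A. The images of $\pi$ and $\pi'$

**Lemma 6.1.** *Let $\lambda\in\mathfrak L$.*

(a) *Given $f\in V$, the system (2) has a solution $y$ if and only if $f$ is a projective cover of its image and $P/\operatorname{Im}f$ is indecomposable.*

(b) *Given $y\in V'$, the system (2) has a solution $f$ if and only if $y$ induces an injective envelope of $JP/\operatorname{Ker}y$ and $P/\operatorname{Ker}y$ is indecomposable.*

*Proof.* (a) Since $V'$ is dual to $V$, a solution $y$ exists if and only if $\lambda$ vanishes on the kernel of the linear map
$$\delta_f:E\to V,\qquad(\varphi,\psi)\mapsto\varphi f-f\psi.$$
This kernel is a unital subalgebra $E_f$ of $E$. By Lemma 4.1, the system is solvable if and only if $E_f$ is local.

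Put $C=\operatorname{Im}f$. If $f$ is not a projective cover of $C$, there is a nonzero idempotent $\psi$ with $f\psi=0$. Then $(0,\psi)$ is an idempotent of $E_f$ other than $0$ and $1$, because $P\neq0$.

If $f$ is a projective cover of $C$, consider the projection $E_f\to E(C)$. It is surjective, since $Q$ is projective. Its kernel consists of the pairs $(0,\psi)$ with $f\psi=0$. These satisfy $\psi(Q)\subseteq JQ$, so the kernel is nilpotent. Hence $E_f$ is local if and only if $E(C)$ is local, that is, if and only if $P/C$ is indecomposable.

(b) In the same way, a solution $f$ exists if and only if the kernel $E_y$ of
$$\delta_y:E\to V',\qquad(\varphi,\psi)\mapsto y\varphi-\nu(\psi)y$$
is a local algebra. Put $C=\operatorname{Ker}y$. If the image of $y$ is not essential in $I$, there is a nonzero idempotent $\psi$ with $\nu(\psi)y=0$, and $E_y$ is not local.

If the image is essential, the projection $E_y\to E(C)$ is surjective, since $I$ is injective. Its kernel consists of the pairs $(0,\psi)$ with $\nu(\psi)y=0$. Such maps $\nu(\psi)$ annihilate $\operatorname{soc}I$, and so lie in the radical of $\operatorname{End}_\Lambda(I)$. Hence $E_y$ is local if and only if $P/C$ is indecomposable. ∎

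A submodule $C$ has projective cover $Q$ precisely when $C/JC\cong S$. The module $JP/C$ has injective envelope $I$ precisely when its socle is $S$. Lemma 6.1 thus shows that $\pi$ has image $\operatorname{Rel}(T,S)$ and $\pi'$ has image $\operatorname{Soc}(T,S)$.

### Part B. The fibers

Put $z=\dim\mathfrak L+\dim V$.

**Lemma 6.2.** *Let $\mathcal F$ be an irreducible locally closed subset of $\mathfrak{Grass}^T$, contained in $\operatorname{Rel}(T,S)$, all of whose points have orbits of dimension $u$. Then $\pi^{-1}(\mathcal F)$ is an irreducible locally closed subset of $\mathcal Z$. It is birational to the product of $\mathcal F$ with an affine space, and*
$$\dim\pi^{-1}(\mathcal F)=z+\dim\mathcal F-u.$$
*The same holds for $\operatorname{Soc}(T,S)$ and $\pi'$.*

*Proof.* The dimension vector of $C$ is constant for $C\in\mathcal F$. The space $\operatorname{Hom}_\Lambda(Q,C)$ is a direct sum of spaces $e_iC$. So these spaces form a vector bundle over $\mathcal F$, of rank $c$ say. The epimorphisms $Q\to C$ form an open subset $\widetilde{\mathcal F}$ of its total space which meets every fiber. All of them are projective covers, since $C/JC\cong S$. The assignment $f\mapsto\operatorname{Im}f$ is a morphism on maps of constant rank. Hence $\widetilde{\mathcal F}$ is identified with a locally closed subset of $V$.

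Let $f\in\widetilde{\mathcal F}$ have image $C$. The image of $\delta_f$ contains $f\operatorname{End}_\Lambda(Q)=\operatorname{Hom}_\Lambda(Q,C)$. A map $\varphi f$ lies in this subspace if and only if $\varphi\in E(C)$. Consequently,
$$\operatorname{rank}\delta_f=c+\dim\operatorname{End}_\Lambda(P)-\dim E(C)=c+u.$$
Over $\mathfrak L\times\widetilde{\mathcal F}$, the equations (2) are therefore a linear system for $y$ of constant rank $c+u$. By Lemma 6.1, it is solvable at every point. Its solution set $\pi^{-1}(\mathcal F)$ is thus a Zariski locally trivial bundle of affine spaces of dimension $\dim V-c-u$ over $\mathfrak L\times\widetilde{\mathcal F}$. This proves the assertions for $\pi$, the dimension being
$$\dim\mathfrak L+(\dim\mathcal F+c)+(\dim V-c-u)=z+\dim\mathcal F-u.$$

For $\pi'$, use the vector bundle with fibers $\operatorname{Hom}_\Lambda(JP/C,I)$, of rank $c'$ say, and its open subset of monomorphisms. Let $y\in V'$ have kernel $C$. Since $I$ is injective, the image of $\delta_y$ contains $\operatorname{End}_\Lambda(I)\,y=\operatorname{Hom}_\Lambda(JP/C,I)$. A map $y\varphi$ lies in this subspace if and only if $\varphi\in E(C)$. So $\delta_y$ has rank $c'+u$. The argument now proceeds as before, with the roles of $f$ and $y$ exchanged. ∎

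### Part C. The components of maximal dimension

Partition the constructible set $\operatorname{Rel}(T,S)$ into finitely many irreducible locally closed sets $\mathcal F_l$, with constant orbit dimension $u_l$ on $\mathcal F_l$. The maximal families are the closures of those $\mathcal F_l$ for which $\dim\mathcal F_l-u_l$ is largest. Different indices give different families, because disjoint irreducible locally closed sets have different closures.

By Part A, the sets $\pi^{-1}(\mathcal F_l)$ partition $\mathcal Z$. By Lemma 6.2, they are irreducible and locally closed, of dimensions $z+\dim\mathcal F_l-u_l$. Hence
$$\dim\mathcal Z=z+\operatorname{par}\operatorname{Rel}(T,S).$$
The irreducible components of $\mathcal Z$ of this dimension are precisely the closures of the sets $\pi^{-1}(\mathcal F_l)$ for which $\overline{\mathcal F_l}$ is a maximal family. Each of them is birational to the product of $\mathcal F_l$ with an affine space. By Lemma 6.2, replacing $\mathcal F_l$ by a dense open subset does not change the closure of its preimage. So the bijection does not depend on the partition.

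The same reasoning applies to $\operatorname{Soc}(T,S)$ and $\pi'$. This proves Theorem 4.2. Composing the two bijections completes the proof of Theorem A. ∎
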